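\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{stmaryrd}
\usepackage[hidelinks]{hyperref}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Tree}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon_0}
\newcommand{\tow}[1]{\theta_{#1}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Zero}{\mathsf{0}}
\newcommand{\Succ}{\mathsf{succ}}
\newcommand{\gen}{\mathsf{gen}}
\newcommand{\bind}{\mathbin{>\!\!>\!\!=}}
\newcommand{\lev}{\operatorname{lev}}

\title{A Short Proof of the Ordinal Bound for System~T Dialogue Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Ordinal Bound for Dialogue Trees}
\authorrunning{}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
A closed System~T term $t:(\iota\to\iota)\to\iota$ determines a
well-founded tree $D(t)$ through Escard\'o's dialogue interpretation.
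Xiao and Sun showed, by normalising infinitary terms, that its height
satisfies $h(D(t))<\tow{K(t)}<\eps$. Here $K(t)$ is the largest type level
in $t$, $\tow0=\omega$, and $\tow{n+1}=\omega^{\tow n}$.
We prove the same theorem, including their finer base-two estimate,
by induction on $t$ itself. The induction uses a logical predicate indexed
by finite sequences of ordinals, whose closure under application comes
from the identity $2^\xi+2^\xi=2^{\xi+1}$. No auxiliary calculus,
substitution, or normalisation is needed. A separate short argument shows
that the bound is optimal at every type level, so the heights are cofinal
in $\eps$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A program of type $(\N\to\N)\to\N$ learns about its argument one call at
a time. Its dialogue tree has a node for each call, a branch for each
possible reply, and a result at each leaf. The ordinal height of the tree
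measures how far replies can prolong the interaction. A program that
makes five calls has height $5$, while one that lets the first reply set
the number of remaining calls has height $\omega$.

For programs written in G\"odel's System~T~\cite{goedel1958},
Escard\'o~\cite{escardo2013} obtains such a tree $D(t)$ by interpreting the
natural-number type $\iota$ as a set of trees. Put
\[
 \tow0=\omega,\qquad \tow{n+1}=\omega^{\tow n},\qquad \eps=\sup_n\tow n.
\]
The bound $h(D(t))<\eps$ was asserted in~\cite{escardo2013} and listed as
a conjecture by Escard\'o et al.~\cite{escardo2025}.
Xiao and Sun~\cite{xiao2026} proved it in the following explicit form,
and checked their proof in Agda.

\begin{theorem}[Height bound]\label{thm:main}
Let $t:(\iota\to\iota)\to\iota$ be a closed System~T term, and let
$K(t)\ge2$ be the largest level of the type of a subterm of $t$. Then
\[
 h(D(t))<\tow{K(t)}<\eps.
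\]
\end{theorem}

We give a short, self-contained proof. The computable function $K$ is
the same as in~\cite{xiao2026}, and we also recover the finer estimate
obtained there; see~\eqref{eq:fine}.

Xiao and Sun use the method of Tait~\cite{tait1965} and
Martin-L\"of~\cite{martinlof1972}. They translate $t$ into an infinitary
calculus, remove redexes one type level at a time, and analyse the normal
forms. Along the way they must control the denotation, the redex degrees,
and an ordinal rank under translation, substitution, and reduction.

We leave the term unchanged and bound its value. A tree is bounded by one
ordinal, a function on trees by two, and a value of level $n$ by a
sequence of $n+1$ ordinals. One lemma shows that appending a zero
preserves a bound, and that application adds at most one to its last
entry. Hence $i$ steps of a recursion cost $i$, and $\omega$ covers all
steps together. Abstraction costs nothing. The theorem then follows by
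induction on $t$.

The method has several antecedents. Arguing through a predicate defined
by behaviour on arguments goes back to Tait's computability
method~\cite{tait1967} and Howard's majorisability~\cite{howard1973};
Xu~\cite{xu2026} gives a recent account of such logical relations for
System~T. Using one ordinal for each type level, with the levels linked by
base-two exponentiation, is an idea of Howard~\cite{howard1970}, developed
by Wilken and Weiermann~\cite{wilken2012}. They assign vectors to terms in
order to bound reduction sequences. Closest in aim is Howard's
analysis~\cite{howard1980} of terms by ordinal measures, which gives
$\eps$-bounds for computation trees. Our quantification over larger bounds
is that of a Kripke logical relation~\cite{plotkin1980}, and the mutual
induction in Lemma~\ref{lem:closure} has the shape of reflection and
reification~\cite{berger1991}. The elementary grafting estimate, the use
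of $2^\xi+2^\xi=2^{\xi+1}$, and the closing ordinal calculation are shared
with~\cite{xiao2026}. Our contribution is the predicate of
Definition~\ref{def:bounded} and its closure lemma, which replace the
whole syntactic analysis.

Section~\ref{sec:dialogue} recalls the semantics.
Section~\ref{sec:bounded} introduces the predicate, and
Section~\ref{sec:bounds} proves Theorem~\ref{thm:main} and its combinatory
version. Section~\ref{sec:sharp}, which the proof does not use, shows that
the bound is optimal.

\section{System T and Dialogue Semantics}
\label{sec:dialogue}

The calculus and its interpretation are those of~\cite{xiao2026}.
We reason classically. Ordinal variables range over the countable
ordinals, with their usual arithmetic.

\subsection{System T}

Types are built from $\iota$ by $\to$, and their levels are
\[
 \lev(\iota)=0,\qquad
 \lev(\sigma\to\tau)=\max\{\lev(\sigma)+1,\lev(\tau)\}.
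\]
Terms are the simply typed $\lambda$-terms over the constants
\[
 \Zero:\iota,\qquad \Succ:\iota\to\iota,\qquad
 \Rec_\sigma:(\iota\to\sigma\to\sigma)\to\sigma\to\iota\to\sigma.
\]
For any term $t$, let $K(t)$ be the largest level of the type of a subterm
of $t$. Constants and $t$ itself count as subterms.

\subsection{Dialogue Trees}

The set $\Tree$ of dialogue trees is generated inductively by leaves
$\eta(n)$ and query nodes $\beta_i(\varphi)$, where $n,i\in\N$ and
$\varphi:\N\to\Tree$. Height, and the grafting of a family
$g:\N\to\Tree$ onto a tree, are given by
\[
 \begin{aligned}
 h(\eta(n))&=0,&
 h(\beta_i(\varphi))&=\sup_n\bigl(h(\varphi(n))+1\bigr),\\
 \eta(n)\bind g&=g(n),\qquad&
 \beta_i(\varphi)\bind g&=\beta_i(n\mapsto\varphi(n)\bind g).
 \end{aligned}
\]

\begin{lemma}[Grafting]\label{lem:graft}
If $h(g(n))\le\xi$ for all $n$, then $h(d\bind g)\le\xi+h(d)$ for every
tree $d$. Equality holds if $h(g(n))=\xi$ for all $n$.
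\end{lemma}
\begin{proof}
Use induction on $d$. For a leaf, both claims are the hypotheses.
For $d=\beta_i(\varphi)$,
\[
 h(d\bind g)=\sup_n\bigl(h(\varphi(n)\bind g)+1\bigr)
 \le\sup_n\bigl(\xi+h(\varphi(n))+1\bigr)=\xi+h(d),
\]
with equality throughout under the second hypothesis.
\qed
\end{proof}

\subsection{Dialogue Interpretation}

Let $V_\iota=\Tree$, and let $V_{\sigma\to\tau}$ be the set of all functions
$V_\sigma\to V_\tau$. A \emph{value} is an element of some $V_\sigma$,
tagged with its type, and its level is $\lev(\sigma)$. We write
application of values by juxtaposition. An \emph{argument list} for a value
$x$ of type $\sigma_1\to\cdots\to\sigma_k\to\iota$ is a list
$\vec y=y_1,\ldots,y_k$ with $y_i\in V_{\sigma_i}$. Thus $x\,\vec y$ is a
tree, and each $y_i$ has smaller level than $x$. A tree has exactly one
argument list, the empty one.

Grafting extends to families $g:\N\to V_\sigma$ by requiring, for all
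argument lists,
\begin{equation}\label{eq:typed-bind}
 (d\bind_\sigma g)\,\vec y=d\bind(n\mapsto g(n)\,\vec y).
\end{equation}
Given a valuation $\gamma$ of its context, a term $t:\sigma$ has a value
$\den t_\gamma\in V_\sigma$:
\[
 \begin{aligned}
 \den x_\gamma&=\gamma(x),&
 \den\Zero&=\eta(0),\\
 \den{\lambda x.t}_\gamma\,y&=\den t_{\gamma[x\mapsto y]},&
 \den\Succ\,d&=d\bind(n\mapsto\eta(n+1)),\\
 \den{t\,s}_\gamma&=\den t_\gamma\,\den s_\gamma,\qquad&
 \den{\Rec_\sigma}\,f\,a\,d&=d\bind_\sigma(i\mapsto a_i).
 \end{aligned}
\]
In the last clause the iterates $a_i$ are
\begin{equation}\label{eq:iterates}
 a_0=a,\qquad a_{i+1}=f\,\eta(i)\,a_i.
\end{equation}
The dialogue tree of a closed term $t:(\iota\to\iota)\to\iota$ is
\[
 D(t)=\den t\,\gen,\qquad\text{where}\quad
 \gen\,d=d\bind\bigl(i\mapsto\beta_i(n\mapsto\eta(n))\bigr).
\]

\section{Bounded Values}
\label{sec:bounded}

We define a set $\B(w)$ of values bounded by a sequence $w$ of ordinals,
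and then prove the two closure properties that we need.

\subsection{Towers and Bounds}

The letters $u,v,w$ denote finite sequences of ordinals, and $(w,\xi)$ is
$w$ with $\xi$ appended. We write $w\le v$ if the two sequences have the
same length and the inequality holds in each entry. For nonempty
sequences, define
\begin{equation}\label{eq:tower}
 H(\xi)=2^\xi,\qquad H(w,\zeta,\xi)=H(w,\zeta+2^\xi).
\end{equation}
For example, $H(\xi_0,\xi_1,\xi_2)=2^{\xi_0+2^{\xi_1+2^{\xi_2}}}$.
Each map $\xi\mapsto\zeta+2^\xi$ is strictly increasing, so $H(w,\xi)$ is a
power of two whose exponent is strictly increasing in $\xi$. Hence $H$ is
increasing in its last entry, and
\begin{equation}\label{eq:double}
 H(w,\xi)+H(w,\xi)\le H(w,\xi+1).
\end{equation}

\begin{definition}[Bounded values]\label{def:bounded}
The sets $\B(w)$ are defined by recursion on the length of the sequence.
For the empty sequence, $\B()=\emptyset$. If $w$ has length $n$, then
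$\B(w,\xi)$ consists of the values $x$ of level at most $n$ such that
\[
 h(x\,\vec y)\le H(v,\xi)
\]
for every $v\ge w$ and every argument list $\vec y$ for $x$ with entries
in $\B(v)$.
\end{definition}

Increasing $w$ leaves fewer sequences $v$ to consider, and increasing
$\xi$ weakens the inequality. So the sets are \emph{monotone}:
\[
 w\le v\quad\Longrightarrow\quad\B(w)\subseteq\B(v).
\]
Also, $\B(w,\xi)$ contains all leaves, and any tree in it has height at
most $H(w,\xi)$.

\begin{example}[The generic input]\label{ex:gen}
The set $\B(\zeta)$ consists of the trees of height at most $2^\zeta$.
A function $\Tree\to\Tree$ belongs to $\B(\zeta_0,\xi)$ when, for all
$\zeta\ge\zeta_0$, it takes heights at most $2^\zeta$ to heights at most
$2^{\zeta+2^\xi}$. Thus $\xi$ is a rate of growth, and the threshold
$\zeta_0$ allows for fixed trees that the function may use.
If $h(d)\le2^\zeta$, Lemma~\ref{lem:graft} gives
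\[
 h(\gen\,d)\le1+2^\zeta\le2^{\zeta+1}=H(\zeta,0).
\]
Therefore $\gen\in\B(0,0)$.
\end{example}

\subsection{Closure under Application}

An argument has smaller level than the function receiving it, so its
bound can be shortened by merging the last two entries as
in~\eqref{eq:tower}. This is the idea behind part~(b) below.

\begin{lemma}[Closure]\label{lem:closure}
For every sequence $w$ and ordinal $\xi$:
\begin{enumerate}
\item[(a)] $\B(w)\subseteq\B(w,0)$.
\item[(b)] If $x,y_1,\ldots,y_r\in\B(w,\xi)$ and $x\,y_1\cdots y_r$ is well
typed, then $x\,y_1\cdots y_r\in\B(w,\xi+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove both parts by induction on the length $n$ of $w$. The level
requirements hold because application does not raise level. If $n=0$,
then (a) is vacuous; in (b), $x$ is a tree, so $r=0$ and monotonicity
applies. For $n>0$, fix $v=(u,\zeta)\ge w$. We check the inequality of
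Definition~\ref{def:bounded} at $v$.

(a) Let $x\in\B(w)$, and let $\vec y$ be an argument list for $x$ in
$\B(v)$. Then $x$ and the entries of $\vec y$ lie in $\B(u,\zeta)$.
Part~(b) for $u$ gives $x\,\vec y\in\B(u,\zeta+1)$, so
\[
 h(x\,\vec y)\le H(u,\zeta+1)=H(v,0).
\]

(b) Put $v'=(u,\zeta+2^\xi)$. We first show that each $y_i$ belongs to
$\B(v')$. Its level is below that of $x$, hence at most $n-1$.
Let $u'\ge u$, and let $\vec z$ be an argument list for $y_i$ in $\B(u')$.
By part~(a) for $u'$ and monotonicity, $\vec z$ lies in $\B(u',\zeta)$.
Since $(u',\zeta)\ge w$ and $y_i\in\B(w,\xi)$,
\[
 h(y_i\,\vec z)\le H(u',\zeta,\xi)=H(u',\zeta+2^\xi).
\]
This proves $y_i\in\B(v')$.

Now let $\vec z$ be an argument list for $x\,y_1\cdots y_r$ in $\B(v)$.
As $v'\ge v\ge w$, the whole list $y_1,\ldots,y_r,\vec z$ lies in $\B(v')$,
and $x\in\B(w,\xi)$ gives
\[
 h(x\,y_1\cdots y_r\,\vec z)\le H(v',\xi)
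 =H(u,\zeta+2^\xi+2^\xi)=H(v,\xi+1),
\]
as required.
\qed
\end{proof}

\section{Ordinal Bounds}
\label{sec:bounds}

It remains to bound the value of each term and apply the result to the
generic input.

\subsection{From Terms to Bounded Values}

Let $m(t)=1$ if $t$ is a variable or a constant, and put
\[
 m(\lambda x.t)=m(t),\qquad m(t\,s)=\max\{m(t),m(s)\}+1.
\]

\begin{lemma}[Terms are bounded]\label{lem:terms}
Let $t$ be a term and $w$ a sequence of length at least $K(t)$.
If all values of the valuation $\gamma$ lie in $\B(w)$, then
\[
 \den t_\gamma\in\B(w,\omega+m(t)).
\]
\end{lemma}
\begin{proof}
Use induction on $t$, for all $w$ and $\gamma$. The level requirement holds
by the choice of the length of $w$. With monotonicity, the variable case
is Lemma~\ref{lem:closure}(a), and the application case is
Lemma~\ref{lem:closure}(b) applied to the induction hypotheses.
The constant $\Zero$ denotes a leaf. In the other cases, fix $v\ge w$ and
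an argument list in $\B(v)$.

\emph{Abstraction.} Let $t=\lambda x.s$, with argument list $y,\vec z$.
All values of $\gamma[x\mapsto y]$ lie in $\B(v)$, so the induction
hypothesis at $v$ gives
\[
 h(\den t_\gamma\,y\,\vec z)=h(\den s_{\gamma[x\mapsto y]}\,\vec z)
 \le H(v,\omega+m(s)).
\]

\emph{Successor.} The argument $d$ lies in $\B(v,0)$ by
Lemma~\ref{lem:closure}(a). By Lemma~\ref{lem:graft},
$h(\den\Succ\,d)=h(d)\le H(v,0)\le H(v,\omega+1)$.

\emph{Recursor.} Let the argument list be $f,a,d,\vec z$.
By Lemma~\ref{lem:closure}(a), the set $\B(v,0)$ contains $f,a,d$, and it
contains every leaf. Induction on $i$, using Lemma~\ref{lem:closure}(b),
shows that the iterates~\eqref{eq:iterates} satisfy $a_i\in\B(v,i)$.
Hence $d$ and all the trees $a_i\,\vec z$ have height at most
$H(v,\omega)$. By \eqref{eq:typed-bind}, Lemma~\ref{lem:graft},
and~\eqref{eq:double},
\[
 h(\den{\Rec_\sigma}\,f\,a\,d\,\vec z)
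 =h\bigl(d\bind(i\mapsto a_i\,\vec z)\bigr)
 \le H(v,\omega)+H(v,\omega)\le H(v,\omega+1).
\]
This completes the induction.
\qed
\end{proof}

\subsection{The Height Bound}

Let $E_2^n$ denote the $n$-fold iterate of $\xi\mapsto2^\xi$.

\begin{proof}[of Theorem~\ref{thm:main}]
Put $K=K(t)$ and $m=m(t)$, and let $w$ consist of $K$ zeros.
The type of $t$ has level two, so $K\ge2$. Example~\ref{ex:gen} and $K-2$
uses of Lemma~\ref{lem:closure}(a) give $\gen\in\B(w)$.
Lemma~\ref{lem:terms} gives $\den t\in\B(w,\omega+m)$. Therefore
\begin{equation}\label{eq:fine}
 h(D(t))=h(\den t\,\gen)\le H(w,\omega+m)=E_2^{K+1}(\omega+m).
\end{equation}
From $2^\omega=\omega$ we obtain
$E_2^2(\omega+m)=2^{\omega\cdot2^m}=\omega^{2^m}<\tow1$.
Moreover, $\xi<\tow j$ implies $2^\xi\le\omega^\xi<\tow{j+1}$.
Applying this $K-1$ times yields $E_2^{K+1}(\omega+m)<\tow K$.
The sequence $(\tow j)$ is strictly increasing, so $\tow K<\eps$.
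\qed
\end{proof}

Inequality~\eqref{eq:fine} contains the finer estimate
of~\cite{xiao2026}. Our $m(t)$ is one more than the nesting depth of
applications in $t$. The offset used there is at least as large, since it
also charges for abstractions and constants.

\subsection{The Combinatory Interpretation}

Escard\'o~\cite{escardo2013} works with applicative combinations of
$\Zero$, $\Succ$, the combinators $\mathsf K$ and $\mathsf S$, and iterators
$\mathsf{Iter}_\sigma$. They are interpreted in the same sets $V_\sigma$.
The combinators have their usual meaning, and the iterator sends $f,a,d$
to $d\bind_\sigma(n\mapsto f^n\,a)$. Applying the value of
$s:(\iota\to\iota)\to\iota$ to $\gen$ gives a tree $D_{\mathrm c}(s)$.
As in~\cite{xiao2026}, form a $\lambda$-term $s^\lambda$ by replacing
$\mathsf K$, $\mathsf S$, and $\mathsf{Iter}_\sigma$ with
\[
 \lambda x\,y.x,\qquad \lambda f\,g\,x.f\,x\,(g\,x),\qquad
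 \lambda f.\Rec_\sigma(\lambda i.f).
\]

\begin{corollary}[Combinatory height bound]
Every closed combinatory term $s:(\iota\to\iota)\to\iota$ satisfies
$h(D_{\mathrm c}(s))<\tow{K(s^\lambda)}<\eps$.
\end{corollary}
\begin{proof}
Each replacement has the same value as the constant it replaces.
Hence $D_{\mathrm c}(s)=D(s^\lambda)$, and Theorem~\ref{thm:main} applies.
\qed
\end{proof}

\section{Sharpness}
\label{sec:sharp}

Xiao and Sun leave open whether the heights are cofinal in $\eps$.
We answer this by adapting Gentzen's jump~\cite{gentzen1943}, the device
that Coquand, Hancock, and Setzer~\cite{coquand1997} use to define large
tree ordinals in System~T.

\begin{proposition}[Optimality at each level]\label{prop:sharp}
For $k\ge2$, the supremum of $h(D(t))$ over closed terms
$t:(\iota\to\iota)\to\iota$ with $K(t)=k$ is $\tow k$.
\end{proposition}
\begin{proof}
Theorem~\ref{thm:main} gives one inequality. For the other, put
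$\tau_0=\iota$ and $\tau_{j+1}=\tau_j\to\tau_j$, and define
$L_j(\xi)\subseteq V_{\tau_j}$ by
\[
 \begin{aligned}
 L_0(\xi)&=\{d: h(d)\ge2^\xi\},\\
 L_{j+1}(\xi)&=\{f: f\text{ maps }L_j(\zeta)\text{ into }
   L_j(\zeta+\omega^\xi)\text{ for all }\zeta\}.
 \end{aligned}
\]
Let $q=\beta_0(n\mapsto\eta(n))$. Then
\begin{equation}\label{eq:limit}
 g(n)\in L_j(\xi_n)\text{ for all }n
 \quad\Longrightarrow\quad
 q\bind_{\tau_j}g\in L_j(\sup\nolimits_n\xi_n).
\end{equation}
For $j=0$, this holds because $q\bind g=\beta_0(g)$ and $2^\xi$ is
continuous in $\xi$. For $j+1$, apply each $g(n)$ to a member of
$L_j(\zeta)$, and use the case $j$ and the continuity of
$\zeta+\omega^\xi$ in $\xi$.

In the context $\alpha:\iota\to\iota$, define terms $c_j:\tau_j$ by
\[
 c_0=\alpha\,\Zero,\qquad
 c_1=\lambda z.\Rec_\iota(\lambda i\,r.z)\,z\,z,\qquad
 c_{j+2}=\lambda f\,x.\Rec_{\tau_j}(\lambda i.f)\,x\,c_0.
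\]
Let $C_j$ be the value of $c_j$ when $\alpha$ is assigned $\gen$.
We claim that $C_j\in L_j(0)$. The tree $C_0=q$ has height $1$.
The tree $C_1\,d=d\bind(n\mapsto d)$ has height $h(d)+h(d)$ by
Lemma~\ref{lem:graft}, so $C_1$ maps $L_0(\zeta)$ into $L_0(\zeta+1)$.
If $f\in L_{j+1}(\xi)$ and $x\in L_j(\zeta)$, then
$f^n\,x\in L_j(\zeta+\omega^\xi\cdot n)$, and~\eqref{eq:limit} gives
\[
 C_{j+2}\,f\,x=q\bind_{\tau_j}(n\mapsto f^n\,x)
 \in L_j(\zeta+\omega^{\xi+1}).
\]
Thus $C_{j+2}$ maps $L_{j+1}(\xi)$ into $L_{j+1}(\xi+1)$, proving the claim.

For $p\ge1$, consider the following term with $p$ occurrences of $c_k$:
\[
 t_p=\lambda\alpha.\,\bigl(c_k(\cdots(c_k\,c_{k-1})\cdots)\bigr)\,
 c_{k-2}\cdots c_0.
\]
Since $\tau_j$ has level $j$ and $\Rec_{\tau_j}$ has level $j+2$, we have
$K(t_p)=k$. The bracketed subterm has its value in $L_{k-1}(p)$, and each
further application passes from $L_{j+1}(\xi)$ to $L_j(\omega^\xi)$.
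So $h(D(t_p))\ge2^{\xi_p}$, where $\xi_p$ results from $p$ by $k-1$
applications of $\xi\mapsto\omega^\xi$. By continuity,
$\sup_p\xi_p=\tow{k-1}$. Since $k\ge2$, we have
$\tow{k-1}=\omega\cdot\tow{k-1}$, and hence
$\sup_p2^{\xi_p}=(2^\omega)^{\tow{k-1}}=\tow k$.
\qed
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The bound $h(D(t))<\tow{K(t)}$ follows from one closure lemma about
dialogue values and an induction on the source term. No smaller bound
depending only on $K(t)$ is possible, and the supremum of all the heights
is $\eps$.

Unlike the proof in~\cite{xiao2026}, ours has not been machine-checked.
Its bounds are built using only addition and base-two exponentiation,
which may help with the constructive treatment by ordinal notations that
Xiao and Sun ask for.

\begin{thebibliography}{99}
\raggedright

\bibitem{berger1991}
Berger, U., Schwichtenberg, H.: An inverse of the evaluation functional
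for typed $\lambda$-calculus. In: LICS 1991, pp. 203--211. IEEE (1991)

\bibitem{coquand1997}
Coquand, T., Hancock, P., Setzer, A.: Ordinals in type theory.
Invited talk, Computer Science Logic (1997)

\bibitem{escardo2013}
Escard\'o, M.H.: Continuity of G\"odel's system T definable functionals via
effectful forcing. Electron. Notes Theor. Comput. Sci. \textbf{298},
119--141 (2013)

\bibitem{escardo2025}
Escard\'o, M.H., da Rocha Paiva, B., Rahli, V., Tosun, A.: Internal
effectful forcing in System T. In: FSCD 2025. LIPIcs, vol.~337,
pp. 19:1--19:17 (2025)

\bibitem{gentzen1943}
Gentzen, G.: Beweisbarkeit und Unbeweisbarkeit von Anfangsf\"allen der
transfiniten Induktion in der reinen Zahlentheorie. Math. Ann.
\textbf{119}, 140--161 (1943)

\bibitem{goedel1958}
G\"odel, K.: \"Uber eine bisher noch nicht ben\"utzte Erweiterung des
finiten Standpunktes. Dialectica \textbf{12}, 280--287 (1958)

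\bibitem{howard1970}
Howard, W.A.: Assignment of ordinals to terms for primitive recursive
functionals of finite type. In: Intuitionism and Proof Theory,
pp. 443--458. North-Holland (1970)

\bibitem{howard1973}
Howard, W.A.: Hereditarily majorizable functionals of finite type.
In: Troelstra, A.S. (ed.) Metamathematical Investigation of Intuitionistic
Arithmetic and Analysis. LNM, vol.~344, pp. 454--461. Springer (1973)

\bibitem{howard1980}
Howard, W.A.: Ordinal analysis of terms of finite type. J. Symb. Log.
\textbf{45}(3), 493--504 (1980)

\bibitem{martinlof1972}
Martin-L\"of, P.: Infinite terms and a system of natural deduction.
Compositio Math. \textbf{24}(1), 93--103 (1972)

\bibitem{plotkin1980}
Plotkin, G.D.: Lambda-definability in the full type hierarchy.
In: To H.B. Curry: Essays on Combinatory Logic, Lambda Calculus and
Formalism, pp. 363--373. Academic Press (1980)

\bibitem{tait1965}
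Tait, W.W.: Infinitely long terms of transfinite type. In: Formal Systems
and Recursive Functions, pp. 176--185. North-Holland (1965)

\bibitem{tait1967}
Tait, W.W.: Intensional interpretations of functionals of finite type I.
J. Symb. Log. \textbf{32}(2), 198--212 (1967)

\bibitem{wilken2012}
Wilken, G., Weiermann, A.: Derivation lengths classification of G\"odel's T
extending Howard's assignment. Log. Methods Comput. Sci.
\textbf{8}(1:19) (2012)

\bibitem{xiao2026}
Xiao, M., Sun, Y.: An explicit ordinal bound for System T dialogue trees.
arXiv:2609.20369 (2026)

\bibitem{xu2026}
Xu, C.: The Gentzen-style monadic translation of G\"odel's System T
revisited. arXiv:2610.05187 (2026)

\end{thebibliography}
\end{document}
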